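\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Optimal three-phase conductors in the plane.\\
A short proof of the Cherkaev--Zhang bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper gives a short, self-contained proof of the theorem of Cherkaev and Zhang
on anisotropic plane composites of two conductors and a superconductor. All five
branches of their lower bound follow from one Cauchy--Schwarz inequality with two
translation parameters. All the matching structures come from one geometry, a
cross, with a coating added in one region. The positivity of the Jacobian, which
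earlier proofs quote, is deduced from Liouville's theorem. In the region where the
bound was stated to be unattainable, we prove that statement away from one explicit
curve and show that it fails on the curve.
\end{abstract}

\section{Introduction}

\paragraph{The problem}
Three isotropic materials with conductivities $0<k_1<k_2<k_3=\infty$ fill a plane
periodicity cell in given proportions $m_1,m_2,m_3$. Two orthogonal fields, of
magnitudes $1$ and $r$, are applied in turn, and one asks how small the sum of the
two energies can be. The answer describes the lower boundary of the G-closure, the
closure of the set of effective tensors $K_*$. Cherkaev and Zhang (2011) found a
lower bound with different expressions in five regions A--E of the parameters. They
showed that laminates attain it in A, B, C and in a part D1 of D. We reprove these
results, which are collected in Theorem~\ref{main}, using only textbook analysis.

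\paragraph{Bounds}
For two materials the problem was solved by Hashin and Shtrikman (1962) in the
isotropic case, and by Lurie and Cherkaev (1984) and Tartar (1985) in general.
Milton and Kohn (1988) treated the translation bound for several materials. Nesi
(1995) improved it by his weighted translation method, which rests on the sign of
the Jacobian of the potentials (Bauman et al., 2001; Alessandrini and Nesi, 2001).
Cherkaev (2009) settled the isotropic three-material problem with $k_3=\infty$.
Cherkaev and Gibiansky (2026) give a concise account of that case, $r=1$, in which
the sign of the Jacobian is quoted.

For $r<1$, Cherkaev and Zhang convexify the translated energy of each material in
three cases, solve a constrained problem for the mean fields by the
Karush--Kuhn--Tucker conditions, and maximize over the translation parameter region
by region. Cherkaev and Dzier\.zanowski (2013) use the same scheme in elasticity. We
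return instead to Nesi's idea of a translation parameter that depends on the
material. If the parameter of the first material is left free, even when that of
the second exceeds $k_1$, the constrained problem disappears. A single formula
$\Phi(t_1,t_2)$ then covers all five regions.

\paragraph{Optimal structures}
Gibiansky and Sigmund (2000) introduced isotropic structures made of blocks joined
by laminated strips. Albin et al.\ (2007) built anisotropic laminates and coated
them with the first material, which settles D1. Cherkaev (2012) gave radial
structures for $r=1$. In A, B and C, Cherkaev and Zhang use four types of laminates.
They solve systems of equations for the relative fractions and systems of
inequalities for the ranges of validity.

Our cross is an anisotropic form of the block structure. In B and C it carries the
same fields as the laminates of Cherkaev and Zhang. It covers the whole of A after
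its centre is scaled down, and it covers D1 after the coating of Albin et al.\ is
added. No system has to be solved: the fraction of the centre is explicit, and the
mean trace of the field fixes the other fractions. Cherkaev and Gibiansky (2026) use
the mean trace and determinant in a similar way for $r=1$.

\section{The problem}

\subsection{Equations and notations}
The unit square $\Omega$ is divided into measurable sets $\Omega_i$ of areas $m_i$,
and $k=k_i$ in $\Omega_i$. Everything is extended periodically, and $\av{\cdot}$ is
the mean over $\Omega$. A \emph{field} with mean $E_0$ is a matrix $E=\nabla U$ with
rows $\nabla u,\nabla v$, where $U=(u,v)\in H^1_{\rm loc}$ and $U-E_0x$ is periodic.
Integration by parts gives
\begin{equation}\label{null}
\av{\det E}=\det E_0 .
\end{equation}
Let $s$ and $d$ be the lengths of the vectors $(E_{11}+E_{22},\,E_{12}-E_{21})$ and
$(E_{11}-E_{22},\,E_{12}+E_{21})$. Then $s^2=|E|^2+2\det E$ and $d^2=|E|^2-2\det E$,
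so that
\begin{equation}\label{sd}
k|E|^2+2t\det E=\tfrac12(k+t)s^2+\tfrac12(k-t)d^2 .
\end{equation}

\subsection{Energy and G-closure boundary}
The effective tensor is defined by $\zeta\cdot K_*\zeta=\min\av{k|\nabla u|^2}$ over
$u$ with $u-\zeta\cdot x$ periodic. We put $\infty\cdot0=0$, so fields of finite
energy vanish in $\Omega_3$. For $E_0=\diag(1,r)$ the energy of the cell and its
least value are
\[
W=\min_{\av E=E_0}\av{k|E|^2}=(K_*)_{11}+r^2(K_*)_{22},\qquad
W_*=\inf_{|\Omega_i|=m_i}W .
\]
Cells with $W=\infty$ can be ignored. A limit of effective tensors along which
$W\to W_*$ minimizes a linear function on the G-closure, and so lies on its boundary.

We assume that $0<r\le1$ and that all $m_i>0$. If a fraction vanishes, the problem is
the classical two-material one. If $r=0$, the Cauchy--Schwarz inequality gives
$W\ge(m_1/k_1+m_2/k_2)^{-1}$, with equality for a simple laminate.

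\section{Methods for bounds and optimal structures}

\subsection{The sign of the Jacobian}
The first lemma is the theorem of Alessandrini and Nesi (2001) in the case we need,
with infinite conductivity allowed. The proof uses the similarity principle of Bers
and Vekua (see Vekua, 1962), which is explicit in the periodic setting.

\begin{lemma}\label{sign}
Let $k$ take finitely many values in $(0,\infty]$, and let $\det E_0>0$. If $E$
minimizes $\av{k|E|^2}$ among fields with mean $E_0$, and the minimum $W$ is finite,
then $\det E\ge0$ almost everywhere.
\end{lemma}

\begin{proof}
First let $k$ be smooth and positive instead, so that $U$ is smooth. Let $g$ be a
nontrivial linear combination of $u$ and $v$. The function
$f=\partial_1g-i\partial_2g$ of $z=x_1+ix_2$ is periodic, has nonzero mean, and
satisfies
\[
2\partial_{\bar z}f=\Delta g=-\nabla\log k\cdot\nabla g .
\]
Hence $\partial_{\bar z}f=\mu f$ with $\mu$ bounded and periodic. Put $c=\av\mu$ and
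take a periodic solution $\phi\in W^{2,4}_{\rm loc}\subset C^1$ of
$\Delta\phi=4(\mu-c)$. Then $w=\partial_z\phi+c\bar z-\bar cz$ satisfies
$\partial_{\bar z}w=\mu$. Its real part is bounded, because $c\bar z-\bar cz$ is
imaginary. Thus $fe^{-w}$ is a bounded entire function, hence a nonzero constant,
and $\nabla g$ never vanishes. So $\det E$ never vanishes, and it is positive by
\eqref{null}.

For the given $k$, mollify $\min(k,n)$ on a fine enough scale to get smooth $k^{(n)}$
with $k^{(n)}\to k$ a.e.\ and $\av{k^{(n)}|E|^2}\to W$. The corresponding minimizers
$E_n$ satisfy, by their Euler equations,
\begin{equation}\label{pyth}
\av{k^{(n)}|E-E_n|^2}=\av{k^{(n)}|E|^2}-\av{k^{(n)}|E_n|^2}.
\end{equation}
Along a subsequence, $\sqrt{k^{(n)}}E_n$ has a weak limit $G$ in $L^2$. Then $E_n$
tends weakly to $G/\sqrt k$, which is therefore a field with mean $E_0$. It follows
that $\liminf\av{k^{(n)}|E_n|^2}\ge\av{|G|^2}\ge W$. By \eqref{pyth}, $E_n\to E$ in
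$L^2$, and the sign of the determinant passes to the limit.
\end{proof}

\subsection{The translated energy}
Call a pair $(t_1,t_2)$ \emph{admissible} if $0\le t_1\le k_1$ and
$t_1\le t_2\le k_2$. Define
\begin{equation}\label{Phi}
\Phi(t_1,t_2)=\frac{(1+r)^2}{2}H_++\frac{(1-r)^2}{2}H_--2t_2r,\qquad
H_\pm=\Bigl(\frac{m_1}{k_1\pm t_1}+\frac{m_2}{k_2\pm t_2}\Bigr)^{-1},
\end{equation}
with $H_-=0$ if $t_1=k_1$ or $t_2=k_2$.

\begin{lemma}\label{lower}
$W\ge\Phi(t_1,t_2)$ for every cell and every admissible pair.
\end{lemma}

\begin{proof}
Let $E$ be the minimizer. By \eqref{null}, Lemma~\ref{sign}, \eqref{sd} and the
Cauchy--Schwarz inequality,
\[
W+2t_2r=\av{k|E|^2+2t_2\det E}
\ge\sum_{i=1}^2\int_{\Omega_i}\bigl(k_i|E|^2+2t_i\det E\bigr)
\ge\tfrac12H_+\av s^2+\tfrac12H_-\av d^2 .
\]
Finally, $\av s\ge1+r$ and $\av d\ge1-r$.
\end{proof}

The proof works in any orthonormal frame, so it also bounds the eigenvalues of $K_*$.

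\subsection{Optimal fields and optimal laminates}
Write $(a,b)$ for $\diag(a,b)$. To \emph{split} a value is to replace it by two
values on the same horizontal or vertical line, sharing its weight so that the mean
is kept. A \emph{laminate} is the result of finitely many splittings of $(1,r)$, with
a material assigned to each final value. We require that material $i$ has total
weight $m_i$, that material 3 carries only the value $0$, and that some nonzero
value of positive weight lies on a coordinate axis. Since $ab$ is affine in each
variable, the weighted means in a laminate are
\begin{equation}\label{means}
\av a=1,\qquad\av b=r,\qquad\av{ab}=r .
\end{equation}

\begin{lemma}\label{crit}
Suppose that a laminate, an admissible pair and two numbers $p,q$ satisfy
\begin{equation}\label{opt}
k_ia+t_ib=p,\quad t_ia+k_ib=q\quad\text{in material }i=1,2;\qquad
(t_2-t_1)ab=0\quad\text{in material }1.
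\end{equation}
Then $W_*=\Phi(t_1,t_2)=\av{k(a^2+b^2)}$. Moreover $\diag(k_{*1},k_{*2})$ is a limit
of effective tensors, where
\begin{equation}\label{tensor}
k_{*1}=\av{ka^2}=p-t_2r,\qquad k_{*2}=\av{kb^2}/r^2=(q-t_2)/r .
\end{equation}
\end{lemma}

\begin{proof}
Multiply the first two equations of \eqref{opt} by $a$ and $b$ respectively, and
average using \eqref{means}. This gives the equalities in \eqref{tensor}. Also
$(k_i\pm t_i)(a\pm b)=p\pm q$, and dividing by $k_i\pm t_i$ and averaging gives
\begin{equation}\label{pq}
p\pm q=(1\pm r)H_\pm .
\end{equation}
(If some $t_i=k_i$, both sides vanish for the lower sign.) Therefore
$k_{*1}+r^2k_{*2}=p+qr-2t_2r=\Phi$.

It remains to approximate the laminate by cells, in the standard way. Suppose that
the field equals $(a,b)$ in a rectangle $R$. To split it into $(a',b)$ and $(a'',b)$,
add to $u$ in $R$ the function
$\min\{\varepsilon h(x_1/\varepsilon),\operatorname{dist}(x,\partial R)\}$, where
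$h\ge0$ is a periodic sawtooth with slopes $a'-a$ and $a''-a$. Vertical splittings
use $v$ and $x_2$. The new values occupy rectangles that fill $R$ up to an area
$O(\varepsilon)$. By iteration we get uniformly bounded fields that take each final
value on an area as close as we wish to its weight.

To make room for the superconductor, first split a nonzero value $e$ on an axis into
$(1+\delta)e$ and $0$. The field then vanishes on an area larger than $m_3$, and we
choose $\Omega_3$ there. Choose $\Omega_1,\Omega_2$ of the exact areas, agreeing with
the assigned materials outside a set whose area tends to zero with $\delta$. The test
functions $\zeta_1u+\zeta_2v/r$ show that $K_*\le\diag(k_{*1},k_{*2})+o(1)$ as
quadratic forms. But $(K_*)_{11}+r^2(K_*)_{22}\ge k_{*1}+r^2k_{*2}$ by
Lemma~\ref{lower}. Hence $K_*\to\diag(k_{*1},k_{*2})$.
\end{proof}

\paragraph{The cross}
Let $0\le\xi\le a\le\rho$ and $0\le\eta\le b\le\rho$, with $a,b>0$. Starting from
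$(\xi,\eta)$, split $\xi$ into $a$ and $0$, and then $\eta$ into $b$ and $0$. The
result is the field of two crossing strips:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|}\hline
\text{arm }(a,0)&(0,0)\\\hline
\text{centre }(a,b)&\text{arm }(0,b)\\\hline
\end{array}
\]
Now split the first arm into $(\rho,0)$ and $0$, and the second into $(0,\rho)$ and
$0$. We call this the cross with \emph{base} $(\xi,\eta)$, \emph{centre} $(a,b)$ and
\emph{arm field} $\rho$. The centre has relative weight $\xi\eta/(ab)$. The value
$(0,\rho)$ is absent if $\xi=a$. We always assign material 2 to the centre and
material 3 to the value $0$.

\section{Results}

\paragraph{Bounds for the energy}
Define $\alpha,\beta,\tau$ and $T$, in this order, by
\begin{equation}\label{defs}
\alpha=\max\bigl\{1,\sqrt{r/m_2}\bigr\},\quad m_2\alpha\beta=r,\quad
m_1\tau+m_2(\alpha+\beta)=1+r,\quad k_1\tau=k_2\alpha+T\beta .
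\end{equation}
Thus $\alpha=\beta=\sqrt{r/m_2}$ if $r\ge m_2$, and $(\alpha,\beta)=(1,r/m_2)$ if
$r\le m_2$. In both cases $r\le\beta\le\alpha$. Let $t_0$ be the largest maximizer of
$\Phi(t,t)$ on $[0,k_1]$. Table~\ref{tab} lists the regions and the bound $B$ of
Cherkaev and Zhang. Their optimal translation parameter is $T$ in regions B and C,
and $t_0$ in D and E. Their formulas for regions B and C are written for $W/2$.

\begin{table}[ht]
\caption{The regions and the bound}\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|l|}\hline
Region&Conditions&Bound $B$\\\hline
A&$T\ge k_2$&$(1+r)^2\bigl(\frac{m_1}{k_1}+\frac{m_2}{k_2}\bigr)^{-1}-2k_2r$\\
B&$k_1\le T\le k_2,\ r\ge m_2$&$\frac{k_1}{m_1}\bigl(1+r-2\sqrt{rm_2}\bigr)^2+2k_2r$\\
C&$k_1\le T\le k_2,\ r\le m_2$&$\frac{k_1}{m_1}(1-m_2)^2+k_2m_2+\frac{k_2}{m_2}r^2$\\
D&$T<k_1,\ t_0=k_1$&$(1+r)^2\bigl(\frac{m_1}{k_1}+\frac{2m_2}{k_1+k_2}\bigr)^{-1}-2k_1r$\\
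E&$T<k_1,\ t_0<k_1$&$\Phi(t_0,t_0)$\\\hline
\end{tabular}
\end{center}
\end{table}

Region D1 is given by $T<k_1$ and
\begin{equation}\label{D1}
r\bigl[(1-m_1)(k_1+k_2)-m_2k_1\bigr]\ge m_2k_2\gamma,\qquad
\gamma=\frac{k_1(1+r)}{m_1(k_1+k_2)+2m_2k_1}.
\end{equation}
Solved for $r$, this is their condition $r\ge\psi_{D1D2}$.

\begin{theorem}\label{main}
\textup{(i)} Every composite satisfies $W\ge B$.

\textup{(ii)} Region D1 is contained in D. In A, B, C and D1 we have $W_*=B$, and the
bound is attained by laminates. Their effective tensors $\diag(k_{*1},k_{*2})$ lie on
the boundary of the G-closure. In C,
\begin{equation}\label{gC}
k_{*1}=\frac{k_1}{m_1}(1-m_2)^2+k_2m_2,\qquad k_{*2}=\frac{k_2}{m_2}.
\end{equation}
In A, B and D1, with $t=k_2$, $T$ and $k_1$ respectively,
\begin{equation}\label{gA}
k_{*1}-t=r(k_{*2}-t)=(1+r)\Bigl(\frac H2-t\Bigr),\qquad
H=\Bigl(\frac{m_1}{2k_1}+\frac{m_2}{k_2+t}\Bigr)^{-1}.
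\end{equation}

\textup{(iii)} In E we have $W_*=B$ on the curve
\begin{equation}\label{curve}
r\le m_2,\qquad m_2m_3T=m_1k_2r,
\end{equation}
and $W_*>B$ everywhere else.
\end{theorem}

\paragraph{G-closure boundaries}
Relation \eqref{gA} is a parametric form of the familiar equation
\[
\frac1{k_{*1}-t}+\frac1{k_{*2}-t}=\frac2{H-2t}.
\]

\begin{remark}
Cherkaev and Zhang leave open whether the bound is exact in the rest of D, and so do
we. For E they state nonattainability without the exception \eqref{curve}. They also
estimate the gap numerically, which we do not repeat.
\end{remark}

\section{Derivation of the bounds}\label{s:bounds}

By Lemma~\ref{lower}, part (i) only requires an admissible pair with $\Phi=B$.

\paragraph{Regions A, D and E}
Substitute $(k_1,k_2)$, $(k_1,k_1)$ and $(t_0,t_0)$, respectively, into \eqref{Phi}.

\paragraph{Regions B and C}
Whenever $0\le T\le k_2$, we have $\tau>\alpha$ by \eqref{defs}, and we put
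\begin{equation}\label{BC}
p=k_2\alpha+T\beta=k_1\tau,\qquad q=T\alpha+k_2\beta,\qquad t_1=q/\tau,\qquad t_2=T .
\end{equation}
Since $p-q=(k_2-T)(\alpha-\beta)\ge0$, we get $0\le t_1\le k_1$. So the pair is
admissible if $t_1\le T$, and in particular in B and C. The equality $\Phi=B$ is
obtained together with the structure in Section~\ref{s:BC}.

\section{Optimal structures}

\subsection{Intermediate regions B and C}\label{s:BC}
Take the cross with base $(1,r)$, centre $(\alpha,\beta)$ and arm field $\tau$
carried by material 1. The centre has weight $r/(\alpha\beta)=m_2$. Since
$\av{a+b}=1+r$, the definition of $\tau$ shows that material 1 has weight $m_1$.

With the parameters \eqref{BC}, conditions \eqref{opt} hold at $(\alpha,\beta)$ and
at $(\tau,0)$. If $r\le m_2$, the value $(0,\tau)$ is absent. If $r\ge m_2$, then
$\alpha=\beta$, $p=q$ and $t_1=k_1$, so \eqref{opt} holds at $(0,\tau)$ too.
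Lemma~\ref{crit} gives
\begin{equation}\label{cross}
W_*=\Phi(t_1,T)=m_1k_1\tau^2+m_2k_2(\alpha^2+\beta^2)
\qquad\text{whenever }0\le T\le k_2\text{ and }t_1\le T .
\end{equation}
By \eqref{defs}, this is the entry of Table~\ref{tab} in both B and C. Part (i) is
proved.

\subsection{Region A}
Put $p=(1+r)(m_1/k_1+m_2/k_2)^{-1}$ and $\tau_i=p/k_i$, so that
$m_1\tau_1+m_2\tau_2=1+r$. For $t_i=k_i$ and $q=p$, conditions \eqref{opt} say that
$a+b=\tau_i$ in material $i$ and $ab=0$ in material 1.

The inequality $T\ge k_2$ means $k_1\tau\ge k_2(\alpha+\beta)$. By the definition of
$\tau$, it gives $p\ge k_2(\alpha+\beta)$. So $\lambda=\tau_2/(\alpha+\beta)\ge1$.
Take the cross with base $(1,r)$ and centre $(\lambda\alpha,\lambda\beta)$, whose
weight is $c=m_2/\lambda^2\le m_2$, and with arm field
\[
\rho=\frac{m_1\tau_1+(m_2-c)\tau_2}{m_1+m_2-c}\ge\tau_2 .
\]
Since $\av{a+b}=1+r$, the values $(\rho,0)$ and $(0,\rho)$ have total weight
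$m_1+m_2-c$. In each of them, split $\rho$ into $\tau_1$ (material 1) and $\tau_2$
(material 2). The proportion is $m_1:(m_2-c)$, so the fractions are right and
Lemma~\ref{crit} applies.

\subsection{Region D1}
Put $\sigma=(k_1+k_2)\gamma/k_1$. Then $m_1\sigma+2m_2\gamma=1+r$ and
$\sigma>2\gamma$, hence $\sigma>1+r$. For $t_1=t_2=k_1$ and $p=q=k_1\sigma$,
conditions \eqref{opt} say that $a+b=\sigma$ in material 1 and $a=b=\gamma$ in
material 2.

Let $0\le\xi\le\min(1,\gamma)$ and $0\le\eta\le\min(r,\gamma)$. Split $(1,r)$ into
$(1,\sigma-1)$ and $(1,\eta)$, and split the latter into $(\sigma-\eta,\eta)$ and
$(\xi,\eta)$. Take the cross with base $(\xi,\eta)$, centre $(\gamma,\gamma)$ and arm
field $\sigma$. Assign material 1 to all values of trace $\sigma$. The weight of the
centre is
\[
M(\xi,\eta)=\frac{\sigma-1-r}{\sigma-\xi-\eta}\cdot\frac{\xi\eta}{\gamma^2}.
\]
If $M=m_2$, the mean trace gives material 1 the weight $m_1$, and Lemma~\ref{crit}
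applies. As $M$ is continuous and $M(0,0)=0$, it is enough to check that $M\ge m_2$
for the largest $\xi$ and $\eta$.
\begin{itemize}
\item If $\gamma\le r$, this follows from $\sigma-1-r=m_2(\sigma-2\gamma)+m_3\sigma$.
\item If $r\le\gamma\le1$, then $M(\gamma,r)\ge m_2$ reads
$r[(1-m_1)\sigma-m_2\gamma]\ge m_2\gamma(\sigma-\gamma)$. Multiplied by $k_1/\gamma$,
this is \eqref{D1}.
\item If $\gamma>1$, note that $T<k_1$ gives $k_1\tau\le(k_1+k_2)\alpha$. By the
definitions of $\tau$ and $\gamma$, this implies $\alpha\ge\gamma>1$. So
$\alpha^2=r/m_2$ and $M(1,r)=r/\gamma^2\ge m_2$.
\end{itemize}
Thus $W_*=\Phi(k_1,k_1)$, and $t_0=k_1$ by Lemma~\ref{lower}.

In A, B and D1 we have found $p=q$ and $t_1=k_1$, so \eqref{tensor} and \eqref{pq}
give \eqref{gA}. In C, the means in \eqref{tensor} are \eqref{gC}. Part (ii) is
proved.

\subsection{Attainability of the bound in region E}
On the curve \eqref{curve} we have $T>0$, $\alpha=1$ and $\tau=1+m_3/m_1$, and its
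equation says that $T\tau=T+k_2\beta$. Hence $t_1=T$ in \eqref{BC}, and \eqref{cross}
gives $W_*=\Phi(T,T)\le B$. So the bound is attained.

Conversely, suppose that $W_*=\Phi(t,t)$ with $t=t_0<k_1$. Put $a_3=b_3=0$ and define
\begin{equation}\label{const}
(k_i\pm t)(a_i\pm b_i)=(1\pm r)H_\pm,\qquad i=1,2 .
\end{equation}
Then $a_1,a_2>0$ and $b_1/a_1\le b_2/a_2\le1$, since $(k+t)/(k-t)$ is nonincreasing
in $k$. Let $\bar E=(a_i,b_i)$ in $\Omega_i$, so that $\av{\bar E}=E_0$. Expand the
translated energy of the minimizer $E$ about $\bar E$. The linear term vanishes by
\eqref{const}, and
\[
W-\Phi(t,t)=\av{k|E-\bar E|^2+2t\det(E-\bar E)}\ge(k_1-t)\av{|E-\bar E|^2}.
\]
So $E-\bar E\to0$ in $L^2$ along a minimizing sequence of cells. Lemma~\ref{sign} and
\eqref{null} then give $b_1\ge0$ and $m_1a_1b_1+m_2a_2b_2=r$.

We claim that $b_1=0$. Suppose instead that $b_1>0$, so that $b_2>0$ as well. The
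covariance of $a$ and $b$ is
\[
0=\sum_{i<j}m_im_j(a_i-a_j)(b_i-b_j)=m_1m_2(a_1-a_2)(b_1-b_2)+m_3r,
\]
so $a_1-a_2$ and $b_1-b_2$ have opposite signs. Fill the same sets $\Omega_i$ with
new, finite conductivities $\kappa_i>0$. Define
\[
a_0=\frac{\kappa_1a_1b_2-\kappa_2a_2b_1}{(\kappa_3-\kappa_2)b_1-(\kappa_3-\kappa_1)b_2},
\]
and define $b_0$ by exchanging the letters $a$ and $b$. Take $\kappa_1/\kappa_2$ so
large that both numerators are positive. Then take $\kappa_3$ so large that
$a_0b_0<0$, $a_0<1$ and $b_0<r$.

The number $a_0$ is chosen so that $\kappa_i(a_i-a_0)=\lambda b_i+c$ for $i=1,2,3$,
with some constants $\lambda,c$. Put $F=E-\diag(a_0,b_0)$. The first row of
$\kappa F$ then differs by $o(1)$ in $L^2$ from the divergence-free vector
$(\lambda\partial_2v+c,\,-\lambda\partial_1v)$. The second row is treated in the same
way, so $\kappa F=J+o(1)$ with $\operatorname{div}J=0$. Let $F'$ be the minimizer for
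$\kappa$ with the same mean as $F$. Since $J$ and $\kappa F'$ are orthogonal to
$F-F'$,
\[
\av{\kappa|F-F'|^2}=\av{(\kappa F-J):(F-F')},
\]
and therefore $F-F'\to0$ in $L^2$. But $\det F'\ge0$ by Lemma~\ref{sign}, while
$\det F=a_0b_0<0$ on a set of area $m_3$. This contradiction proves the claim.

Now $m_2b_2=r=m_2a_2b_2$, so $(a_2,b_2)=(1,r/m_2)$. Hence $r\le m_2$, $b_2=\beta$ and
$a_1=\tau$. Equations \eqref{const} give $k_1\tau=k_2+t\beta$ and
$t\tau=t+k_2\beta$. The first says that $t=T$, and the second is then \eqref{curve}.
Theorem~\ref{main} is proved.\hfill$\square$

\begin{remark}
The curve \eqref{curve} does meet E. For $k_1=1$, $k_2=2$, $m_1=7/30$, $m_2=1/2$ and
$r=1/7$, one finds $T=1/2$ and $W_*=\Phi(\frac12,\frac12)=211/98>\Phi(1,1)$. The cross
there has one arm and a constant field in each material. Such T-structures are well
known (see Cherkaev and Gibiansky, 1996; Albin et al., 2007). Formula \eqref{cross}
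also gives the exact minimum in the part of E between this curve and C.
\end{remark}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item Albin, N., Cherkaev, A., Nesi, V. (2007). Multiphase laminates of extremal
effective conductivity in two dimensions. \emph{J. Mech. Phys. Solids} 55, 1513--1553.
\item Alessandrini, G., Nesi, V. (2001). Univalent $\sigma$-harmonic mappings.
\emph{Arch. Ration. Mech. Anal.} 158, 155--171.
\item Bauman, P., Marini, A., Nesi, V. (2001). Univalent solutions of an elliptic
system of partial differential equations arising in homogenization.
\emph{Indiana Univ. Math. J.} 50, 747--757.
\item Cherkaev, A. (2009). Bounds for effective properties of multimaterial
two-dimensional conducting composites. \emph{Mech. Mater.} 41, 411--433.
\item Cherkaev, A. (2012). Optimal three-material wheel assemblage of conducting and
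elastic composites. arXiv:1105.4302.
\item Cherkaev, A., Dzier\.zanowski, G. (2013). Three-phase plane composites of
minimal elastic stress energy: High-porosity structures. arXiv:1302.2729.
\item Cherkaev, A., Gibiansky, L. (1996). Extremal structures of multiphase heat
conducting composites. \emph{Int. J. Solids Struct.} 33, 2609--2618.
\item Cherkaev, A., Gibiansky, L. (2026). Optimal isotropic three-material conducting
composites with an ideal conductor, in the plane and in space. Bounds and optimal
structures. arXiv:2611.29235.
\item Cherkaev, A., Zhang, Y. (2011). Optimal anisotropic three-phase conducting
composites: Plane problem. \emph{Int. J. Solids Struct.} 48, 2800--2813. Our
comparisons refer to arXiv:1009.3060.
\item Gibiansky, L., Sigmund, O. (2000). Multiphase composites with extremal bulk
modulus. \emph{J. Mech. Phys. Solids} 48, 461--498.
\item Hashin, Z., Shtrikman, S. (1962). A variational approach to the theory of the
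effective magnetic permeability of multiphase materials. \emph{J. Appl. Phys.} 33,
3125--3131.
\item Lurie, K., Cherkaev, A. (1984). Exact estimates of conductivity of composites
formed by two isotropically conducting media taken in prescribed proportion.
\emph{Proc. Roy. Soc. Edinburgh A} 99, 71--87.
\item Milton, G., Kohn, R. (1988). Variational bounds on the effective moduli of
anisotropic composites. \emph{J. Mech. Phys. Solids} 36, 597--629.
\item Nesi, V. (1995). Bounds on the effective conductivity of two-dimensional
composites made of $n\ge3$ isotropic phases in prescribed volume fraction: the
weighted translation method. \emph{Proc. Roy. Soc. Edinburgh A} 125, 1219--1239.
\item Tartar, L. (1985). Estimations fines des coefficients homog\'en\'eis\'es. In
\emph{Ennio De Giorgi Colloquium}, Pitman, 168--187.
\item Vekua, I. N. (1962). \emph{Generalized Analytic Functions}. Pergamon Press.
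\end{list}}

\end{document}
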